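# Computing Square Colorings on Graphs with Sublinear Separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Marx, Neuen and Slusallek showed that Square Coloring, with the number of colors given in the input, can be solved in time $2^{O(n^{2/3}\log n)}$ on planar graphs. We show that small separators are all that is needed. On every graph class with separators of size $O(n^\alpha)$, $0<\alpha<1$, the problem can be solved in time $2^{O((n\log^{1-\alpha}n)^{1/(2-\alpha)})}$. The same bound holds for $L(p_1,p_2)$-Labeling with fixed $p_1\ge p_2\ge1$. For planar and $H$-minor-free graphs it becomes $2^{O(n^{2/3}\log^{1/3}n)}$.

Under the Satisfiability Hypothesis, the exponent $1/(2-\alpha)$ is optimal for every $\alpha$, and so is our trade-off between running time and number of colors. The formula is specific to distance two. For every fixed $d$, Distance-$d$ Coloring can be solved in time $2^{O(n^{1-\varepsilon})}$ on each of these classes, but already for $d=3$ the constant $\varepsilon>0$ cannot be bounded from below in terms of $\alpha$.

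## 1 Introduction

In Square Coloring we are given an $n$-vertex graph $G$ and a number $q$, and we ask for a map $\chi\colon V(G)\to[q]$ that gives different colors to vertices at distance at most $2$. Frequency assignment motivates a more general problem, $L(p_1,p_2)$-Labeling. There the colors of adjacent vertices must differ by at least $p_1$, and those of vertices at distance $2$ by at least $p_2$. Throughout, $p_1\ge p_2\ge1$ are fixed and $q$ is part of the input. Square Coloring is the case $p_1=p_2=1$.

Separators do not give subexponential algorithms for these problems in the usual way, because a single vertex of a separator can pass on a whole set of colors. Nevertheless, Agrawal, Marx, Neuen and Slusallek [1] solved Square Coloring on planar graphs in time $2^{O(n^{2/3}\log n)}$. They combine two algorithms, with running times $q^{O(\sqrt{nq})}$ and $n^{O(n/q)}$. The first uses a layering of the planar graph. The second uses a protrusion decomposition, together with a polynomial-time algorithm for bounded treewidth. They ask whether the result extends to $H$-minor-free graphs, and what happens for larger distances.

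Their second algorithm meets two obstacles in more general settings. Suitable protrusion decompositions need not exist, as a grid with a universal vertex shows. Moreover, $L(2,1)$-Labeling is NP-hard already on graphs of treewidth $2$ [11]. For that problem, an $O^*(2.6488^n)$ algorithm is known on general graphs [12], and we know of no earlier subexponential algorithm on planar graphs.

We say that a graph class *has $n^\alpha$ separators* if every $x$-vertex subgraph of a graph in the class has a balanced separator of size $O(x^\alpha)$. Our main result needs no other assumption.

**Theorem 1.1.** *Let $0<\alpha<1$. On every class with $n^\alpha$ separators, Square Coloring and $L(p_1,p_2)$-Labeling can be solved in time*
$$2^{O\left((n\log^{1-\alpha}n)^{1/(2-\alpha)}\right)}.$$

The case $\alpha=1/2$ covers planar graphs [15] and $H$-minor-free graphs [2]. By planarization it also covers graphs that can be drawn with a bounded number of crossings per edge.

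**Corollary 1.2.** *On each of these classes, both problems can be solved in time $2^{O(n^{2/3}\log^{1/3}n)}$.*

Intersection graphs of balls of bounded ply in $\mathbb R^D$ have $n^{1-1/D}$ separators [16], so for them the exponent is $D/(D+1)$.

As in [1], the theorem results from two algorithms. The first does not even need separators. We assume $q\le p_1n$, since otherwise the answer is YES.

**Lemma 1.3.** *On every class of bounded expansion, $L(p_1,p_2)$-Labeling can be solved in time $n^{O(n/q)}$.*

**Lemma 1.4.** *On every class with $n^\alpha$ separators, $L(p_1,p_2)$-Labeling can be solved in time $2^{O((q+\log n)(n/q)^\alpha)}$.*

Next, we turn to lower bounds. Those of [1] assume the Exponential-Time Hypothesis, which recent preprints report to be false (see [17]). We use the weaker *Satisfiability Hypothesis* (SH) of Stearns and Hunt [19]: there is no $\varepsilon>0$ such that 3-SAT with $N$ clauses can be solved in time $2^{O(N^{1-\varepsilon})}$.

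**Theorem 1.5.** *Assume SH. Let $0<\alpha,\beta<1$ and $\sigma=\min\{\alpha+(1-\alpha)\beta,\ 1-\beta\}$. There is a class with $n^\alpha$ separators on which Square Coloring with $q=n^{\beta+o(1)}$ colors cannot be solved in time $2^{O(n^{\sigma-\varepsilon})}$ for any $\varepsilon>0$.*

For every $\alpha$ and $\beta$, this matches the better of Lemmas 1.3 and 1.4. For $\beta=(1-\alpha)/(2-\alpha)$ we get $\sigma=1/(2-\alpha)$, which matches Theorem 1.1. The graphs we construct are not planar, and we claim no new lower bound for planar graphs.

Finally, we consider Distance-$d$ Coloring, where vertices at distance at most $d$ need different colors. A subexponential algorithm still exists, but the size of the separators no longer controls its exponent.

**Theorem 1.6.** *For every $d\ge2$ and every class with $n^\alpha$ separators, $\alpha<1$, there is an $\varepsilon>0$ such that Distance-$d$ Coloring can be solved on this class in time $2^{O(n^{1-\varepsilon})}$.*

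**Theorem 1.7.** *Assume SH. For all $0<\alpha,\varepsilon<1$ there is a class with $n^\alpha$ separators on which Distance-$3$ Coloring cannot be solved in time $2^{O(n^{1-\varepsilon})}$.*

### 1.1 Our Techniques

**A short certificate.** Weak coloring numbers give every vertex a bounded number of *hubs*, such that two vertices conflict only through a common hub. As in [1], we first discard vertices that can be colored greedily. The others fall into $O(n/q)$ groups. A group can have large treewidth, and we never decompose it as a graph.

Instead, we use an unknown solution to split each group into a bounded number of *pools*. Every hub of a pool is either shared by the whole pool or relevant to only a small fraction of it. We record the shared hubs and the set of colors of each pool, but not which vertex gets which color. Conflicts through the other hubs can then be removed by swapping colors inside pools.

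The splitting step is related to the sunflower lemma [10] and to spread approximations [14], except that no remainder is allowed. The swapping argument follows Sauer and Spencer [18], and the pools are recovered by rounding in the style of Beck and Fiala [3].

**Two ways to find it.** Scanning the colors in order gives Lemma 1.3. Scanning the groups along a tree decomposition gives Lemma 1.4.

**Lower bounds.** With the subset gadget of [1], one vertex of a sparse graph can transport about $q$ bits. We sort a formula so that its bits travel in few such bundles. At distance $3$, a single vertex can also confine a whole region to a smaller set of colors, which makes the bundles in that region cheap.

### 1.2 Structure of the Paper

Section 2 fixes notation, and Section 3 develops the certificate. Section 4 proves Lemmas 1.3 and 1.4 and Theorem 1.1. Theorem 1.5 is proved in Section 5, and Theorems 1.6 and 1.7 in Section 6.

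## 2 Preliminaries

**Colorings.** Fix $d\ge2$ and integers $p_1\ge\dots\ge p_d\ge1$. Put $p=p_0=p_1$, and $p_j=0$ for $j>d$. For $U\subseteq V(G)$, a map $\chi\colon U\to[q]$ is *valid* if $|\chi(u)-\chi(v)|\ge p_{\operatorname{dist}_G(u,v)}$ for all distinct $u,v\in U$. Two colors are *close* if they differ by less than $p$. So a color is close to at most $2p-1$ colors, including itself. Hidden constants may depend on $d$, $p$ and the graph class.

**Tree decompositions.** We follow [4, Chapter 7]. A class has $n^\alpha$ separators if and only if all $x$-vertex subgraphs of its members have treewidth $O(x^\alpha)$. For a graph of treewidth $t$, a decomposition of width $O(t)$ can be computed in time $2^{O(t)}n^{O(1)}$.

**Observation 2.1.** *Assign to every vertex $x$ of a graph $G_1$ a nonempty connected vertex set $B_x$ of a graph $G_2$. Suppose that the sets of adjacent vertices intersect or are joined by an edge, and that no vertex of $G_2$ lies in more than $a$ sets. Then $\operatorname{tw}(G_1)+1\le a(\operatorname{tw}(G_2)+1)$.*

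Indeed, it suffices to replace each vertex $z$ in each bag by $\{x: z\in B_x\}$.

**Weak reachability.** Let $\prec$ be a linear order on $V(G)$. Let $\partial(v,w)$ be the least length of a walk from $v$ to $w$ on which $w$ is the smallest vertex, or $\infty$ if there is none. Put $W_r(v)=\{w:\partial(v,w)\le r\}$ [13].

On a class of bounded expansion one can compute in polynomial time an order with $|W_{8d}(v)|\le c$ for all $v$, where $c$ is a constant [21, 6]. Classes with $n^\alpha$ separators have bounded expansion [9]. We fix such an order. Concatenating and splitting walks gives the following rules.

- **(W1)** If $x\preceq y$, then $\partial(y,x)\le\partial(v,x)+\partial(v,y)$.
- **(W2)** $\partial(v,x)\le\partial(v,y)+\partial(y,x)$.
- **(W3)** $\operatorname{dist}(u,v)=\min_w\,(\partial(u,w)+\partial(v,w))$.

The *hubs* of $v$ are the elements of $W(v):=W_d(v)$. They include $v$ itself. The *load* $\ell(w)$ is the number of vertices that have $w$ as a hub, so $\sum_w\ell(w)\le cn$.

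The *$r$-trace* of $v$ on a set $Y$ is the restriction of $\partial(v,\cdot)$ to $W_r(v)\cap Y$. If $y$ is the largest element of this domain, then the domain lies in $W_{2r}(y)$ by (W1). This gives the next observation.

**Observation 2.2.** *For $r\le 4d$, each $y\in Y$ is the largest element of the domain of $O(1)$ different $r$-traces on $Y$. In particular, there are $O(|Y|+1)$ such traces.*

Let $G^*$ be the graph on $V(G)$ that joins each $y$ to the other vertices of $W_{8d}(y)$. Every vertex set $Y$ spans at most $c|Y|$ edges of $G^*$. A relative of the following lemma appears in [8].

**Lemma 2.3.** *If $G$ belongs to a class with $n^\alpha$ separators, then $\operatorname{tw}(G^*[Y])=O(|Y|^\alpha)$ for every $Y\subseteq V(G)$.*

*Proof.* For each edge $xy$ of $G^*[Y]$ with $x\prec y$, choose a walk that witnesses $x\in W_{8d}(y)$. These walks and $Y$ form a subgraph of $G$ with $O(|Y|)$ vertices, and hence of treewidth $O(|Y|^\alpha)$. Let $B_x$ consist of $x$ and the vertices of all chosen walks whose smallest vertex is $x$. If $z\in B_x$, then $x\in W_{8d}(z)$. So Observation 2.1 applies with $a=c$. ∎

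## 3 Certificates for Graphs of Bounded Expansion

In this section we are given a set $X_0$ of at most $k$ vertices, $k\ge1$. Let $R$ be the set of vertices $v$ with $W_{\lfloor d/2\rfloor}(v)\cap X_0\ne\emptyset$. The smallest vertex of this intersection is the *anchor* of $v$. Vertices with the same anchor are at distance at most $d$, so a valid coloring gives them different colors. Our goal is a short certificate for the existence of a valid coloring of $R$.

### 3.1 Groups

We first enlarge $X_0$, in the spirit of the closure lemma of [5]. Start from $X_1=\bigcup_{x\in X_0}W_{2d}(x)$. As long as some outside vertex has at least $2c$ neighbors in the current set in $G^*$, add it. Call the result $X$. Counting edges gives $2c(|X|-|X_1|)\le c|X|$, so $|X|\le 2ck$.

A *group* is a maximal set of vertices of $R$ with the same $3d$-trace on $X$. There are $O(k)$ groups. The vertices of a group have the same anchor and the same hubs in $X$, with the same values of $\partial$. The *local hubs* of a group $\Gamma$ are the elements of
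$$H(\Gamma)=\bigcup_{v\in\Gamma}W(v)\setminus X .$$
Put $b=(3d+2)^{2c}\ge c$.

**Lemma 3.1.**

1. *Every vertex is a local hub of at most $b$ groups.*
2. *Let $U\subseteq R$, and let $\chi\colon U\to[q]$ give different colors to vertices with the same anchor. For every group $\Gamma$ and color $\gamma$, at most $2pc^2$ vertices of $H(\Gamma)$ are hubs of a vertex whose color is close to $\gamma$.*

*Proof.* Let $v\in\Gamma$ and $w\in W(v)\setminus X$. By (W1), every vertex of $W_{3d}(v)\cap X$ is adjacent to $w$ in $G^*$. Since $w$ has fewer than $2c$ neighbors in $X$, there are at most $b$ possibilities for the trace of $v$. This proves Part 1.

Now suppose that $w$ is also a hub of some $u\in R$ with anchor $a$. If $w\preceq a$, then $w\in W_{2d}(a)\subseteq X$ by (W1), which is false. So $a\prec w$, and (W1) and (W2) give $a\in W_{3d}(v)\cap X$. This set depends only on $\Gamma$. Hence the vertices of $R$ with a hub in $H(\Gamma)$ have at most $c$ different anchors. At most $(2p-1)c$ of them have a color close to $\gamma$, and each has at most $c$ hubs. ∎

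### 3.2 Sketches and Palettes

We need a lemma on set families. Consider sets $S(v)$ indexed by a finite set $V$, with repetitions allowed. For nonempty $V'\subseteq V$, let $\lambda(V')$ be the largest number of indices $v\in V'$ whose sets contain one fixed element outside $\bigcap_{v\in V'}S(v)$. If there is no such element, let $\lambda(V')=0$.

**Lemma 3.2.** *For every integer $s\ge0$ and every $\eta>0$ there is a number $m(s,\eta)$ with the following property. If all sets $S(v)$ have size at most $s$, then $V$ can be partitioned into at most $m(s,\eta)$ parts $V_i$ with $\sum_i\lambda(V_i)/|V_i|\le\eta$.*

*Proof.* We use induction on $s$. The indices with $S(v)=\emptyset$ can form one part, with $\lambda=0$. This settles $s=0$ and lets us assume that all sets are nonempty.

Let $t=\lceil2/\eta\rceil$. Call $V'\subseteq V$ *thin* if every element lies in at most $|V'|/t$ of its sets. Let $V_0$ be an inclusion-maximal thin set, possibly empty. We claim that some set $Z$ of at most $2st$ elements meets $S(v)$ for all $v\notin V_0$.

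If $V_0=\emptyset$, then no $t$ of the sets are pairwise disjoint. In this case let $Z$ be the union of a maximal pairwise disjoint subfamily.

Otherwise $|V_0|\ge t$. Let $Z$ consist of the elements that lie in at least $|V_0|/(2t)$ sets of $V_0$, so $|Z|\le2st$. Suppose that $S(v)\cap Z=\emptyset$ for some $v\notin V_0$. An element of $S(v)$ lies in $j<|V_0|/(2t)$ sets of $V_0$, and $j+1\le\max\{1,2j\}\le|V_0|/t$. So $V_0\cup\{v\}$ is thin, a contradiction.

Split $V\setminus V_0$ into at most $2st$ subfamilies, each with a common element from $Z$. Deleting this element does not change $\lambda$ on subsets of the subfamily. So we can partition each subfamily by induction, with parameters $s-1$ and $\eta/(4st)$. Together with the part $V_0$, if it is nonempty, the total is at most $1/t+\eta/2\le\eta$. ∎

We fix the constants
$$\delta=\frac1{9pbc},\qquad m=m\Big(2pc^2,\frac{\delta}{d+2}\Big),\qquad s_0=\Big\lceil\frac{4m(c+m)}{\delta}\Big\rceil,\qquad M=ms_0 .$$

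**Definition 3.3.** A *template* $P$ for a group $\Gamma$ consists of the following data:

- a *core* $K_P$ of at most $c$ vertices, formed by all hubs of $\Gamma$ in $X$ and some vertices of $H(\Gamma)$, with a number $\partial_P(w)\in\{0,\dots,d\}$ for each $w\in K_P$;
- a *forbidden set* $F_P\subseteq H(\Gamma)$ of at most $2pc^2$ vertices;
- a *size* $s_P\in[n]$ and a *cap* $\kappa_P\in\{0,\dots,n\}$.

A vertex $v\in\Gamma$ *fits* $P$ if $\partial(v,w)=\partial_P(w)$ for all $w\in K_P$ and $W(v)\cap F_P=\emptyset$.

A *sketch* of $\Gamma$ is a list of at most $M$ templates whose *weight* $\sum_P\kappa_P/s_P$ is at most $2\delta$. A *realization* of the sketch consists of pairwise disjoint *pools* $V_P\subseteq\Gamma$, one for each entry $P$ of the list. The pool $V_P$ must consist of $s_P$ vertices that fit $P$, and every $w\notin K_P$ must be a hub of at most $\kappa_P$ of them.

Each group has only $n^{O(1)}$ sketches. For $v\in V_P$, we call the hubs in $W(v)\setminus K_P$ the *petals* of $v$. They lie in $H(\Gamma)\setminus(K_P\cup F_P)$.

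**Definition 3.4.** Let a sketch be given for every group. *Palettes* for these sketches are sets $C_P\subseteq[q]$ with $|C_P|=s_P$ that satisfy the two conditions below. Here $C_w$ denotes the union of all $C_P$ with $w\in K_P$.

- **(C1)** If $w\in K_P\cap K_{P'}$, $\gamma\in C_P$, $\gamma'\in C_{P'}$ and $(P,\gamma)\ne(P',\gamma')$, then $|\gamma-\gamma'|\ge p_{\partial_P(w)+\partial_{P'}(w)}$.
- **(C2)** If $P$ is a template for $\Gamma$ and $w\in H(\Gamma)\setminus(K_P\cup F_P)$, then at most $\delta s_P$ colors of $C_P$ are close to a color of $C_w$.

These conditions mention neither the pools nor the caps.

### 3.3 From Certificates to Colorings

**Lemma 3.5.** *Suppose that every group has a sketch with a realization, and that these sketches have palettes. Then the union of all pools has a valid coloring.*

*Proof.* Color each pool by an arbitrary bijection $\chi\colon V_P\to C_P$. We will only permute colors inside pools. Anchors belong to cores, so by (C1) vertices with the same anchor always have different colors.

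We process the pools in order of nondecreasing size. While $V_P$ is processed, the vertices of $V_P$ and of all earlier pools are *active*. A color $\gamma$ is *blocked* at $v\in V_P$ if, for some petal $w$ of $v$, it is close to

- a color of $C_w$, or
- the color of an active vertex $u$ that has $w$ as a petal, where $u=v$ is allowed.

Call $v$ *bad* if $\chi(v)$ is blocked at $v$ by the first rule, or by the second rule with $u\ne v$. We permute the colors of $V_P$ until none of its vertices is bad.

First we count the colors of $C_P$ that are blocked at a given $v$. Fix a petal $w$ of $v$. The first rule blocks at most $\delta s_P$ colors, by (C2). No active pool is larger than $V_P$. Hence each of the at most $b$ groups with local hub $w$ contains at most
$$\sum_{P'\text{ active}}\kappa_{P'}\le s_P\sum_{P'}\kappa_{P'}/s_{P'}\le 2\delta s_P$$
active vertices with petal $w$, where the sums range over templates of that group. Summing over the petals of $v$, at most $c(1+2b(2p-1))\delta s_P\le4pbc\,\delta s_P$ colors are blocked at $v$.

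Next we count the vertices of $V_P$ at which a given color $\gamma$ is blocked. Under either rule, the petal $w$ is a hub of a vertex whose color is close to $\gamma$. By Lemma 3.1 there are at most $2pc^2$ such hubs, and each is a petal of at most $\kappa_P\le2\delta s_P$ vertices of $V_P$. So $\gamma$ is blocked at no more than $4pbc\,\delta s_P$ vertices.

Let $v$ be bad. Since $8pbc\,\delta<1$, there is a $v'\in V_P$ such that $\chi(v')$ is not blocked at $v$ and $\chi(v)$ is not blocked at $v'$. Then $v'\ne v$. Also, $v$ and $v'$ share no petal, since otherwise $\chi(v')$ would be blocked at $v$. Swap their colors. Now neither is bad, and no other vertex has become bad, because the second rule is symmetric. Repeating this removes all bad vertices from $V_P$.

At the end, let $u\ne v$ be colored vertices at distance at most $d$, and take a common hub $w$ as in (W3). If $w$ lies in the cores of both, then (C1) gives the required separation. Otherwise $w$ is a petal of at least one of them, and their colors are not close. ∎

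### 3.4 From Colorings to Certificates

A template is *trivial* if $\partial_P(w)=0$ for some $w\in K_P$. Then only $w$ can fit it. A sketch is *tight* if its weight is at most $\delta$ and it has at most $m$ nontrivial templates, each of size at least $s_0$.

**Lemma 3.6.** *If $U\subseteq R$ has a valid coloring $\chi$, then the groups have tight sketches that have palettes, and that have realizations whose pools partition $U$.*

*Proof.* Fix a group $\Gamma$ and a vertex $v\in\Gamma\cap U$. Consider each $w\in H(\Gamma)$ that is a hub of some $u\in U$ whose color is close to $\chi(v)$. Put the pair $(w,\partial(v,w))$ into a set $S(v)$ if $w\in W(v)$, and put $(w,*)$ into $S(v)$ otherwise. Taking $u=v$ shows that all hubs of $v$ outside $X$ occur in $S(v)$. By Lemma 3.1, $|S(v)|\le2pc^2$.

Partition $\Gamma\cap U$ by Lemma 3.2 with $\eta=\delta/(d+2)$. Then break every part of size less than $s_0$ into singletons, which have $\lambda=0$. There are at most $M$ parts.

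Each part $V_P$ defines a template $P$ as follows. Let $S_P=\bigcap_{v\in V_P}S(v)$. The core consists of the hubs of $\Gamma$ in $X$ and all $w$ with $(w,i)\in S_P$ for some $i\ne*$. The vertices of $V_P$ agree on $\partial(\cdot,w)$ for these hubs, and this defines $\partial_P$. Set
$$F_P=\{w:(w,*)\in S_P\},\qquad s_P=|V_P|,\qquad\kappa_P=(d+2)\lambda(V_P).$$
All vertices of $V_P$ fit $P$. A singleton $\{v\}$ has core $W(v)\ni v$, so its template is trivial. Hence the sketch is tight.

Let $w\in H(\Gamma)\setminus(K_P\cup F_P)$. None of the $d+2$ possible pairs $(w,\cdot)$ lies in $S_P$. So $w$ occurs in $S(v)$ for at most $\kappa_P\le\delta s_P$ vertices $v\in V_P$. The vertices of $F_P$ are hubs of no vertex of $V_P$. Thus the parts form a realization.

Let $C_P=\chi(V_P)$. It has size $s_P$ because $V_P$ has a common anchor, and (C1) holds because $\chi$ is valid. If $v\in V_P$ and $\chi(v)$ is close to a color of $C_w$, where $w\in H(\Gamma)$, then $w$ occurs in $S(v)$. So the previous paragraph also gives (C2). ∎

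The pools in Lemma 3.6 depend on the unknown coloring, and there are too many possible pools to guess them. However, Lemma 3.5 accepts any realization.

**Lemma 3.7.** *For every group $\Gamma$ one can compute in polynomial time a set $\mathcal S_\Gamma$ of sketches, each of which has a realization covering $\Gamma$. Every tight sketch with a realization covering $\Gamma$ occurs in $\mathcal S_\Gamma$, up to an increase of its caps.*

*Proof.* For each tight sketch, take a variable $x_{v,P}\ge0$ whenever $v$ fits $P$, and solve the linear program
$$\sum_Px_{v,P}=1\ \ (v\in\Gamma),\qquad\sum_vx_{v,P}=s_P,\qquad\sum_{v:\,w\in W(v)}x_{v,P}\le\kappa_P\ \ (w\notin K_P).$$
Its integral solutions are the realizations that cover $\Gamma$. If it is feasible, raise the caps of the nontrivial templates by $4(c+m)$ and add the result to $\mathcal S_\Gamma$. The weight grows by at most $4m(c+m)/s_0\le\delta$, so the result is a sketch. It remains to round a feasible solution.

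Let $\Phi$ be the set of variables with fractional values. None of them belongs to a trivial template. Suppose that $|\Phi|>4m$. Then:

- at most $|\Phi|/2$ equations of the first kind involve $\Phi$, since each such equation involves at least two of its variables;
- at most $m<|\Phi|/4$ equations of the second kind involve $\Phi$;
- at most $|\Phi|/4$ inequalities contain more than $4c$ variables of $\Phi$, since each variable is in at most $c$ inequalities.

Hence some nonzero vector supported on $\Phi$ preserves the left sides of all these constraints. Move along it until another variable becomes integral, and repeat.

Once $|\Phi|\le4m$, round the remaining variables to $0$ or $1$ while keeping all equations. This is possible because the equations describe a transportation problem with integral data. The left side of an inequality starts to change only when at most $\max\{4c,4m\}$ of its variables are fractional, and integral variables never change. So it grows by at most $4(c+m)$. ∎

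Lemmas 3.5–3.7 give the certificate.

**Corollary 3.8.** *The set $R$ has a valid coloring if and only if one can choose a sketch from every $\mathcal S_\Gamma$ so that the chosen sketches have palettes.*

## 4 Algorithms for Distance Two

We search for the certificate in two ways. The next two lemmas keep the setting of Section 3.

**Lemma 4.1.** *Given a sketch for every group, one can decide in time $n^{O(k)}$ whether palettes exist.*

*Proof.* There are $O(k)$ templates. For $\gamma=1,\dots,q$ in turn, a dynamic program chooses the set $T_\gamma$ of templates whose palettes contain $\gamma$. Its state consists of the last $2p$ sets $T_\gamma$, which suffice to check (C1), and of counters.

One counter for each template records the size of its palette so far. One counter for each pair $(P,w)$ in (C2) counts the colors of $C_P$ that are close to a color of $C_w$. Whether $\gamma$ is such a color depends only on $T_{\gamma-p+1},\dots,T_{\gamma+p-1}$. This counter is needed only if $w$ lies in some core. There are $O(k)$ such vertices $w$, and by Lemma 3.1 each occurs in at most $bM$ pairs. So there are $2^{O(k)}(q+1)^{O(k)}=n^{O(k)}$ states. ∎

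**Lemma 4.2.** *On a class with $n^\alpha$ separators, the condition of Corollary 3.8 can be decided in time $2^{O((q+\log n)k^\alpha)}$.*

*Proof.* Let $I$ be the graph whose vertices are the groups and the elements of $X$. Join two groups if they have a common local hub, and join each group to its hubs in $X$.

We first show that $\operatorname{tw}(I)=O(k^\alpha)$. Let $Y=\bigcup_{x\in X}W_{4d}(x)$, so $|Y|=O(k)$. For a group $\Gamma$, let $y_\Gamma$ be the largest vertex in the domain of its trace. Define
$$B_x=\{x\}\quad(x\in X),\qquad B_\Gamma=\{y_\Gamma\}\cup\big(W_{4d}(y_\Gamma)\cap H(\Gamma)\big).$$
These sets are connected in $G^*[Y]$. By Observation 2.2 and Lemma 3.1, each vertex lies in $O(1)$ of them.

If $x\in X$ is a hub of $\Gamma$, then $x\in W_{4d}(y_\Gamma)$ by (W1), so $B_x$ and $B_\Gamma$ intersect or are adjacent. Next, let $w\in H(\Gamma)\cap H(\Gamma')$. If $w$ is smaller than both $y_\Gamma$ and $y_{\Gamma'}$, then $w\in B_\Gamma\cap B_{\Gamma'}$ by (W1). Otherwise we may assume that $y_\Gamma$ is the smallest of the three. Take $v'\in\Gamma'$ with hub $w$. Then (W1), (W2) and (W1) give in turn
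$$\partial(w,y_\Gamma)\le4d,\qquad\partial(v',y_\Gamma)\le5d,\qquad\partial(y_{\Gamma'},y_\Gamma)\le8d.$$
So $y_\Gamma$ and $y_{\Gamma'}$ are equal or adjacent in $G^*$. The bound on $\operatorname{tw}(I)$ now follows from Observation 2.1 and Lemma 2.3.

Compute a nice tree decomposition of $I$ of width $O(k^\alpha)$ in which each edge is introduced at exactly one node. A dynamic program stores the following for the members of the current bag.

- For a group $\Gamma$: a sketch from $\mathcal S_\Gamma$, and sets $C_P$ of size $s_P$ that satisfy (C1) among the templates of this sketch.
- For $x\in X$: sets $Q_0,\dots,Q_d\subseteq[q]$. Here $Q_i$ is the union of the palettes of those groups whose edge to $x$ has been introduced below the current node and whose vertices $v$ have $\partial(v,x)=i$.

When an edge $\Gamma x$ with $\partial(v,x)=i$ is introduced, we check for each $j$ that the colors of $\Gamma$ differ by at least $p_{i+j}$ from those in $Q_j$. We then add them to $Q_i$. At a join node the states of the groups must agree. We make the same check between the sets $Q_i$ of the two children, and take unions. This verifies (C1) for all $w\in X$.

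For $w\notin X$, conditions (C1) and (C2) involve only the groups with local hub $w$. These groups form a clique of $I$, so we can check the conditions at a bag that contains them all.

Each member of a bag has $2^{O(q)}n^{O(1)}$ states, which gives the running time. ∎

*Proof of Lemmas 1.3 and 1.4.* Let $d=2$ and $\theta=q/(4pc)$. Let $X_0$ be the set of vertices of load at least $\theta$. We can take $k=\lceil cn/\theta\rceil=O(n/q)$.

**(Correctness.)** Let $v\notin R$. Then all vertices of $W_1(v)$ have load less than $\theta$. In particular $1\le\ell(v)<\theta$. By (W3), a vertex within distance $2$ of $v$ either lies in $W_2(v)$ or has a hub in $W_1(v)$. There are at most $c+c\theta\le q/(2p)$ such vertices, and they exclude fewer than $q$ colors. So every valid coloring of $R$ extends greedily to $G$, and it suffices to test the condition of Corollary 3.8.

**(Running Time.)** There are $n^{O(k)}$ ways to choose the sketches. Applying Lemma 4.1 to each gives Lemma 1.3. Applying Lemma 4.2 instead gives Lemma 1.4. ∎

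*Proof of Theorem 1.1.* Let $q_0=(n^{1-\alpha}\log n)^{1/(2-\alpha)}$. Then
$$\frac n{q_0}\log n=n^\alpha q_0^{1-\alpha}=(n\log^{1-\alpha}n)^{1/(2-\alpha)}.$$
For $q\ge q_0$ we use Lemma 1.3. For $q<q_0$ we use Lemma 1.4, whose exponent is $O(n^\alpha q_0^{1-\alpha}+n^\alpha\log n)$. The second term is negligible because $\alpha<1/(2-\alpha)$. ∎

## 5 Lower Bound for Distance Two

We now prove Theorem 1.5. The notation of this section is independent of Sections 3 and 4, and $\tilde O$ hides factors polylogarithmic in $N$.

Let a 3-SAT formula with $N$ clauses be given. After a linear increase in size, each variable occurs at most three times [20]. Put $\mu=\lceil N^{\beta/\sigma}\rceil+2$. We first reduce to a *set system*. This is a list of unknown sets with prescribed sizes, subject to constraints of the forms $S\subseteq S'$ and $S\cap S'=\emptyset$.

### 5.1 From Formulas to Set Systems

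Let $L_0$ list the occurrences of variables clause by clause. Sort this list by variable using binary radix sort. This produces lists $L_1,\dots,L_r$ with $1\le r=O(\log N)$, where $L_i$ is a stable partition of $L_{i-1}$ according to one bit of the variable index.

Cut every list into *blocks* of between $\mu$ and $\mu+2$ consecutive entries, the last one possibly shorter. Do this without splitting a clause in $L_0$ or a variable in $L_r$. A block of $L_{i-1}$ becomes two intervals of $L_i$, so it meets at most six blocks of $L_i$.

Let $t$ be minimal with $2^{t-1}\ge(r+1)(\mu+2)$, and put $Q=2^t=\tilde O(\mu)$. Greedily give each occurrence $o$ an *address* $a(o)\in\{0,1\}^{t-1}$, so that the addresses within each block are distinct. The *name* $(a(o),z)\in\{0,1\}^t$ will express that the variable of $o$ has value $z$.

A *test* $(B,B',C)$ consists of two blocks and a set of at most three names. We create the following tests.

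1. For each occurrence $o$ and each $i\in[r]$, take the blocks of $L_{i-1}$ and $L_i$ that contain $o$, and $C=\{(a(o),0),(a(o),1)\}$.
2. For each clause, let $B=B'$ be its block in $L_0$, and let $C$ consist of the names that make one of its literals true.
3. For each ordered pair $o,o'$ of distinct occurrences of a variable, let $B=B'$ be their block in $L_r$, and let $C=\{(a(o),0),(a(o'),1)\}$.

There are $O(N\log N)$ tests, but only $O((1+N/\mu)\log N)$ different pairs $(B,B')$.

For each $j\in[t]$, the set system has two disjoint sets $A_{j,0}$ and $A_{j,1}$ of size $Q/2$. For each block $B$ it has a set $D_B$ of size $|B|$. For each test it has a new set $S$ of size $|C|$ and new singletons $Y$ and $Z_\gamma$, $\gamma\in C$, with
$$Y\subseteq S,\quad Y\subseteq D_B,\quad Y\subseteq D_{B'},\quad Z_\gamma\subseteq S,\quad Z_\gamma\subseteq A_{j,\gamma_j}\ \ (j\in[t]).$$

**Lemma 5.1.** *If the formula is satisfiable, then the system has a solution in a universe of size $Q$. If the system has a solution in any universe, then the formula is satisfiable.*

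*Proof.* Given a satisfying assignment, take the universe $\{0,1\}^t$ and $A_{j,z}=\{\gamma:\gamma_j=z\}$. Let $D_B$ consist of the names that describe the values of the occurrences in $B$. For each test the set $C\cap D_B\cap D_{B'}$ is nonempty, so we can take $S=C$, $Z_\gamma=\{\gamma\}$ and a suitable $Y$.

Conversely, take a solution. Say that an element has name $\gamma$ if it lies in all the sets $A_{j,\gamma_j}$. No element has two names. So in each test $S$ is the union of the sets $Z_\gamma$, and $D_B\cap D_{B'}$ contains an element with a name in $C$.

By the first kind of tests and $|D_B|=|B|$, the set $D_B$ contains exactly one element with address $a(o)$ for each $o\in B$. This element is the same for all blocks that contain $o$, and its last bit gives $o$ a value. The third kind of tests makes the values of each variable agree. The second kind shows that they satisfy all clauses. ∎

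### 5.2 Making the Separators Small

The *constraint graph* of a set system has one vertex for each set and one edge for each constraint. An inclusion between two sets of equal size forces equality. So we can replace a set by a path of copies, or subdivide an edge by copies of one of its ends, without changing the solutions.

**Lemma 5.2.** *The system can be transformed into an equivalent one whose constraint graph $F$ has maximum degree at most $6$ and $\tilde O(N+(N/\mu)^{1/\alpha})$ vertices, and in which every $x$-vertex subgraph of $F$ has treewidth $O(x^\alpha)$.*

*Proof.* Order the tests so that those with the same pair $(B,B')$ form a consecutive run. Give each test its own copies of $D_B$, $D_{B'}$ and all $A_{j,z}$, and link successive copies of each set. Replace each $Z_\gamma$ by a path of $t+1$ copies, one for each of its constraints. Now the degrees are at most $6$, and each test has $O(t)$ vertices.

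Call an edge a *jump* if it links two different tests that are not consecutive. A jump links two copies of some $D_B$, and its later end is in the first test of a run. So there are at most $J$ jumps, where $J=O((1+N/\mu)\log N)$ is twice the number of runs. Without the jumps, the graph has treewidth $O(t)$.

Subdivide every jump $\lceil J^{(1-\alpha)/\alpha}\rceil$ times and every other edge $\lceil t^{(1-\alpha)/\alpha}\rceil$ times. The resulting graph $F$ has the stated size. We will use that, for all $a,x\ge1$,
$$\min\{a,\ x/a^{(1-\alpha)/\alpha}\}\le a^{1-\alpha}\big(x/a^{(1-\alpha)/\alpha}\big)^\alpha=x^\alpha.\tag{1}$$

Consider a subgraph with $x$ vertices. By (1), it contains at most $x^\alpha$ subdivided jumps entirely. Delete an inner vertex from each of them. What remains has treewidth $O(t)$. It also contains at most $x/t^{(1-\alpha)/\alpha}$ other subdivided edges entirely, and deleting an inner vertex from each of those leaves a forest. By (1) again, its treewidth is $O(x^\alpha)$. ∎

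### 5.3 From Set Systems to Square Coloring

*Proof of Theorem 1.5.* Let $q=Q+12$. For each set $S_i$ of the system from Lemma 5.2, of prescribed size $s_i$, create a set $V_i$ of $s_i$ vertices. Then add the following gadgets.

- For $S_i\cap S_j=\emptyset$, add one *connector* adjacent to all of $V_i\cup V_j$.
- For $S_i\subseteq S_j$, add the subset gadget of [1]. It has two adjacent connectors, one adjacent to all of $V_i$ and the other to all of $V_j$, and $q-2-s_j$ *fillers* adjacent to both connectors.

Call the resulting graph $G$.

**(Correctness.)** Let $\chi$ be a square coloring with $q$ colors. Each $V_i$ has a common neighbor, so $|\chi(V_i)|=s_i$. The disjointness constraints clearly hold for the sets $\chi(V_i)$. In a subset gadget, the connectors, the fillers and $V_j$ together use all $q$ colors, which forces $\chi(V_i)\subseteq\chi(V_j)$. So the system has a solution.

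Conversely, take a solution in the universe $[Q]$ and color each $V_i$ with $S_i$. A connector is within distance $2$ of at most ten other connectors, so the connectors can be colored greedily with the twelve remaining colors. Give the fillers of each gadget the colors that appear neither on $V_j$ nor on its two connectors. Then the closed neighborhood of every connector has pairwise different colors. All other vertices are adjacent only to connectors, so this is a square coloring.

**(Separators.)** Let $G'$ be a subgraph of $G$ with $x$ vertices. The edges of $F$ that have a connector in $G'$ form a graph with at most $2x$ vertices, which has treewidth $O(x^\alpha)$. In a tree decomposition of this graph, replace each vertex by the at most twelve connectors in $G'$ of its incident edges. Every other vertex of $G'$ has all its neighbors in one bag, so it can be placed in a new leaf bag. Hence $\operatorname{tw}(G')=O(x^\alpha)$, and the constructed graphs form a class with $n^\alpha$ separators.

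**(Running Time.)** The construction takes polynomial time, and
$$n=\tilde O\big(\mu N+\mu(N/\mu)^{1/\alpha}\big)=\tilde O(N^{1/\sigma}).$$
Here the first term is bounded using $\sigma\le1-\beta$, and the second using $\sigma\le\alpha+(1-\alpha)\beta$. After adding isolated vertices we have $n=N^{1/\sigma+o(1)}$ and $q=n^{\beta+o(1)}$. An algorithm with running time $2^{O(n^{\sigma-\varepsilon})}$ would decide the formula in time $2^{N^{1-\varepsilon/\sigma+o(1)}}$, contradicting SH. ∎

## 6 Larger Distances

### 6.1 A Subexponential Algorithm

Let $p_1=\dots=p_d=1$. For $d\ge3$, vertices without an anchor can no longer be colored greedily. We show instead that they need few colors.

Let $\Lambda=n^{1/(c+2)}$, and let $X_0$ be the set of vertices of load at least $\Lambda$. We use Section 3 with $k=O(n/\Lambda)$.

**Lemma 6.1.** *If $G$ has a valid coloring, then it has one that uses $O(n/\Lambda)$ colors outside $R$.*

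*Proof.* For each $v\notin R$, choose $j\in[c+1]$ such that no hub of $v$ has its load in $[\Lambda^j,\Lambda^{j+1})$. Call the hubs of $v$ *light* or *heavy* according to whether their load lies below or above this interval. The *type* of $v$ consists of $j$ and the $d$-trace of $v$ on the set of vertices of load at least $\Lambda^{j+1}$. By Observation 2.2, there are $O(n/\Lambda^{j+1})$ types with index $j$. So it suffices to recolor each such type $T$ with at most $L=\lceil c\Lambda^j\rceil$ colors.

If $T$ uses more colors, keep $L$ of them, and recolor the other vertices $v\in T$ one at a time. Fewer than $L$ vertices have a light hub of $v$ among their hubs. Give $v$ a kept color $\gamma$ that none of them uses.

It remains to consider a vertex $u\neq v$ with $\partial(u,w)+\partial(v,w)\le d$ for a heavy hub $w$ of $v$. Since $w\in X_0$ and $v\notin R$, we have $\partial(v,w)>d/2$. Therefore $u\notin T$. But $u$ is within distance $d$ of every vertex of $T$, including one that already had color $\gamma$. So $u$ does not have color $\gamma$. ∎

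We also use the following result, which combines Lemma 2 and Corollary 6 of [7].

**Theorem 6.2 (Dvořák).** *For every class with $n^\alpha$ separators, $\alpha<1$, there is a polynomial-time algorithm for the following task. Given a graph $G$ in the class, positive integer vertex costs $\omega$ and an integer $t\ge1$, find a set $Z$ with $\omega(Z)\le\omega(V(G))/t$ and a tree decomposition of $G-Z$ of width $(t\log n)^{O(1)}$.*

*Proof of Theorem 1.6.* We claim that $G$ has a valid coloring if and only if there are a number $e\le q$ with $e=O(n/\Lambda)$ and a sketch for every group such that

1. the sketches have palettes in $[q-e]$, and
2. they have realizations for which the vertices outside the pools have a valid coloring with $e$ colors.

For sufficiency, apply Lemma 3.5 and use disjoint sets of colors for the two parts. For necessity, take the coloring from Lemma 6.1 and let $e$ be the number of colors it uses outside $R$. Apply Lemma 3.6 to the set $U\subseteq R$ of vertices that have one of the other colors.

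We try all $n^{O(k)}$ choices and test Condition 1 by Lemma 4.1. For Condition 2, let $\omega(w)=1+\min\{\ell(w),e\}$. The total cost is $O(n)$. By Lemma 2.3, Theorem 6.2 applies to $G^*$. Take $t=\lceil\Lambda^\eta\rceil$, where the constant $\eta>0$ is so small that the width is $O(\sqrt\Lambda)$. Adding $Z$ to all bags gives a tree decomposition of $G^*$ in which every bag has cost $O(n/t+n/\sqrt\Lambda)$.

On a nice version of this decomposition, a dynamic program labels every vertex with a color from $[e]$ or with a template of its group that it fits. Each pair $(v,w)$ with $w\in W(v)$ is processed once, at a bag containing both vertices. For each vertex $w$ of the bag we store:

- its label;
- the $O(\omega(w))$ pairs $(\chi(v),\partial(v,w))$ for the processed pairs $(v,w)$ in which $v$ is colored;
- if $w\notin X$, for each of the at most $bM$ templates of groups with local hub $w$, the number of processed pairs $(v,w)$ in which $v$ has that label.

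We also store, for every template, the number of forgotten vertices with that label. When a pair is processed, and at join nodes, we reject if two vertices of the same color have values $\partial(\cdot,w)$ with sum at most $d$. By (W3), this checks validity. The counters check the caps and the sizes.

The total running time is $n^{O(n/t+n/\sqrt\Lambda)}$, which is $2^{O(n^{1-\varepsilon})}$ for some $\varepsilon>0$. ∎

### 6.2 Lower Bound for Distance Three

Given a graph $F$ with a *demand* $s(x)\ge0$ for each vertex, a *$Q$-multicoloring* assigns to each $x$ a set of $s(x)$ colors from $[Q]$, such that adjacent vertices get disjoint sets.

**Lemma 6.3.** *Suppose that $F$ has a universal vertex. Let $G$ arise from $F$ by attaching $s(x)$ leaves to each vertex $x$. Then $F$ has a $Q$-multicoloring if and only if $G$ has a distance-$3$ coloring with $|V(F)|+Q$ colors.*

*Proof.* Every vertex of $F$ is within distance $3$ of all vertices of $G$, so it needs a color of its own. Two of the attached leaves are within distance $3$ exactly if their neighbors are equal or adjacent. ∎

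*Proof of Theorem 1.7.* Fix an integer $h\ge1/\varepsilon$. Given a 3-SAT formula, add the clause $y\vee\neg y$ for each variable $y$, and let $N$ be the new number of clauses. Give the literals distinct names in $\{0,1\}^t$, where $t=O(\log N)$, and write $l_j$ for the $j$-th bit of the name of a literal $l$.

Take a rooted tree whose leaves are the clauses, all at depth $h$, and whose nodes have at most $g=\lceil N^{1/h}\rceil$ children. For a node $\tau$, let $U_\tau$ contain both literals of every variable in a clause below $\tau$. Put $u_\tau=|U_\tau|$, and let $Q$ be the total number of literals. Note that $\sum_\tau u_\tau=O(N)$.

For every node $\tau$, the graph $F$ has an *apex* $a_\tau$, adjacent to the apices of the proper ancestors of $\tau$. Its demand is $u_\pi-u_\tau$ if $\tau$ has parent $\pi$, and $0$ if $\tau$ is the root. Every other vertex of $F$ is *owned* by some node $\tau$, and is adjacent to the apices of $\tau$ and of all its ancestors. So the apex of the root is universal.

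In a $Q$-multicoloring, let $P_\tau$ be the set of colors not used by the apices of $\tau$ and its ancestors. Then $|P_\tau|=u_\tau$, the sets $P_\tau$ shrink down the tree, and the vertices owned by $\tau$ use only colors from $P_\tau$.

The owned vertices are as follows.

1. Each node $\tau$ owns two adjacent vertices $A^\tau_{j,0}$ and $A^\tau_{j,1}$ for each $j\in\{0,\dots,t\}$. For $j=0$ both have demand $u_\tau/2$. For $j\ge1$, the demand of $A^\tau_{j,z}$ is the number of $l\in U_\tau$ with $l_j=z$. For each child $\tau'$ of $\tau$, join $A^\tau_{j,z}$ to $A^{\tau'}_{j,1-z}$.
2. Each leaf $\tau$ owns a vertex $Z^\tau_l$ of demand $1$ for each $l\in U_\tau$, adjacent to $A^\tau_{j,1-l_j}$ for all $j\in[t]$. It also owns a vertex $Y^\tau$ of demand $1$. This vertex is adjacent to $A^\tau_{0,0}$, and to $Z^\tau_l$ for every $l\in U_\tau$ that is not a literal of the clause $\tau$.

Finally, consider each edge $xx'$ created in these two steps, where the owner $\tau$ of $x$ is the owner of $x'$ or its parent. Subdivide it by $2\lceil t^{(1-\alpha)/\alpha}\rceil$ vertices owned by $\tau$. Starting from $x$, their demands are alternately $u_\tau-s(x)$ and $s(x)$. Each of them must take the complement in $P_\tau$ of the previous set. So the path imposes the same constraint as the edge. Let $G$ be the graph from Lemma 6.3.

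**(Correctness.)** Given a satisfying assignment, identify the colors with the literals. Give $a_\tau$ the set $U_\pi\setminus U_\tau$, so that $P_\tau=U_\tau$. Let $A^\tau_{0,0}$ and $A^\tau_{0,1}$ receive the false and the true literals of $U_\tau$, and for $j\ge1$ split $U_\tau$ according to the $j$-th bit. Give $Z^\tau_l$ the color $l$, and give $Y^\tau$ a true literal of its clause. This extends to a $Q$-multicoloring of $F$.

Conversely, take a $Q$-multicoloring. The sets of $A^\tau_{j,0}$ and $A^\tau_{j,1}$ partition $P_\tau$, and each is contained in the corresponding set of the parent. So the partitions at the root give every color a truth value (for $j=0$) and a name (for $j\ge1$), and all nodes agree on them.

The color of $Z^\tau_l$ has the name of $l$. Every literal $l$ occurs in this way and there are exactly $Q$ colors. Hence the names identify the colors with the literals, and $P_\tau=U_\tau$ at each leaf. The color of $Y^\tau$ is therefore a true literal of the clause $\tau$. By the added clauses, every variable has a true literal. Exactly half of all literals are true, so they form a satisfying assignment.

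**(Separators.)** The attached leaves do not affect the treewidth bounds, so we consider $F$. It has treewidth $O(t)$. To see this, take for each node $\tau$ a bag with the apices of $\tau$ and its ancestors and with the non-subdividing vertices owned by $\tau$ or its parent. Each subdividing path can be attached to one of these bags.

A subgraph with $x$ vertices contains at most $x/t^{(1-\alpha)/\alpha}$ subdivided edges entirely. Delete an inner vertex from each of them. The remaining owned vertices induce a forest, and each component is adjacent only to the apices of one root-to-leaf path. So what remains has treewidth at most $h+2$. By (1), the subgraph has treewidth $O(x^\alpha)$.

**(Running Time.)** A node $\tau$ owns $\tilde O(g)$ vertices, each of demand at most $u_\tau$. The apices of its children have total demand at most $gu_\tau$. So $G$ has $n=\tilde O(N^{1+1/h})$ vertices. Since $(1+1/h)(1-\varepsilon)<1$, an algorithm with running time $2^{O(n^{1-\varepsilon})}$ would contradict SH. ∎

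## 7 Conclusion

For classes with $n^\alpha$ separators, we determined the worst-case complexity of Square Coloring to be $2^{n^{1/(2-\alpha)\pm o(1)}}$ under SH. The upper bound extends to $L(p_1,p_2)$-Labeling, and on planar graphs it reduces the factor $\log n$ of [1] to $\log^{1/3}n$. For distance three and beyond, sublinear separators still give running time $2^{O(n^{1-\varepsilon})}$, but under SH they give no uniform exponent, already at distance three.

Two gaps remain. We could not remove the last logarithmic factor from Theorem 1.1. It comes from the $O(n/q)$ counters in Lemma 4.1 and from the enumeration of sketches, and a lower bound based on SH cannot detect it. Also, the constant $\varepsilon$ in Theorem 1.6 depends on the weak coloring numbers of the class, and we did not optimize it. Which parameter of a class determines the best exponent for Distance-$d$ Coloring?
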